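\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Cc}{\mathcal{C}}

\begin{document}

\title[$\lambda$-stability by unfolding]
{$\lambda$-stability of periodic billiard orbits by unfolding}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gaiv\~ao and Troubetzkoy call a periodic orbit of a polygonal billiard $\lambda$-stable when it is a limit of periodic pinball orbits as $\lambda\to1$. We give short, self-contained proofs of their two theorems, each in a stronger form. An orbit is $\lambda$-stable if and only if two explicit alternating sums vanish. Every rational polygon, whether or not its vertices are algebraic, has only finitely many $\lambda$-stable cylinders.
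\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A billiard particle in a polygon $P$ travels along straight segments and is reflected specularly at the sides. In a pinball billiard \cite{MPS} the outgoing angle, measured from the normal, is multiplied by a constant $\lambda$ at each collision. This changes the dynamics considerably. Periodic orbits of the ordinary billiard fill cylinders of parallel orbits, whereas for $\lambda<1$ one finds hyperbolic attractors \cite{DDDGP}.

Gaiv\~ao and Troubetzkoy \cite{GT} asked which periodic orbits survive when $\lambda$ moves away from $1$, and called them \textit{$\lambda$-stable}. (Survival under a deformation of the table \cite{GSV} is a different property.) Their paper contains two theorems. The first \cite[Theorem 16]{GT} gives inequalities, in terms of angles and lengths, which guarantee that a cylinder is $\lambda$-stable. The second \cite[Theorem 19]{GT} says that a rational polygon with algebraic vertices has finitely many $\lambda$-stable cylinders. They deduce that this finiteness holds for a dense set of $d$-gons.

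We reprove these results by unfolding the pinball orbit along with the billiard orbit. The billiard orbit becomes a horizontal line. The pinball orbit becomes a broken line, whose directions are weighted averages of the normal directions of the sides it crosses. It closes up when it returns to its initial height, and the height it gains is a sum of terms ``length times sine of direction''. One summation by parts gives this sum to first order in $\lambda-1$, and with it a necessary and sufficient condition (Theorem~\ref{thm:criterion}). This replaces the study in \cite{GT} of the return map, the analytic continuation of its fixed point, and the product of $3\times3$ Jacobians that gives its derivative in $\lambda$. Odd periods and the two sides of $\lambda=1$ need no separate treatment.

For finiteness (Theorem~\ref{thm:finite}) we observe that each angle of a $\lambda$-stable orbit gives a root of unity in one finitely generated field. Thus we need neither Niven's formula \cite{Niven} for the degree of $\tan(p\pi/q)$ nor the finiteness of odd orbits from \cite{GSV}. Since the vertices may be transcendental, the triangulation argument that \cite{GT} uses for density is not needed either. We do not revisit the classification for integrable polygons in \cite{GT}.

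Several ingredients come from earlier work. Formula \eqref{eq:average} and Proposition~\ref{prop:necessary} are unfolded forms of \cite[Proposition 8]{GT} and its proof. Also from \cite{GT} are the idea of locating a periodic orbit by a change of sign, and the plan of the finiteness proof, which plays the rationality of an angle against the field containing its slope. Unfolding is classical, see \cite{ZK}. Jeong \cite{Jeong} had used it to characterize $\lambda$-stability for \textit{outer} billiards by a barycenter condition. The argument that bounds the roots of unity is Kronecker's \cite{Kronecker}. No result of these papers is assumed in the proofs.

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:char} proves the criterion. Section~\ref{sec:appl} contains its consequences, among them the finiteness theorem, whose proof is in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

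\subsection{Polygonal billiards}

Let $P$ be a simply connected $d$-gon. A collision is described by $(s,\theta)$, where $s$ is arc length on $\partial P$ and $\theta\in(-\pi/2,\pi/2)$ is the anticlockwise angle from the inward normal to the outgoing velocity. The \textit{billiard map} $\Phi$ sends each collision to the next. Orbits that meet a vertex are discarded. The segments of an orbit are its \textit{links}, and the infinite sequence of sides that it hits is its \textit{itinerary}.

Let $q=\{(s_k,\theta_k)\}$ be a periodic orbit, and fix an even $N>0$ such that $\Phi^N(s_0,\theta_0)=(s_0,\theta_0)$. If the period is odd, we go round twice. Let $L_k$ be the length of the first $k$ links, and put $L=L_N$. A sum without limits runs over $N$ consecutive values of $k$.

We \textit{unfold} $q$. Put $P_0=P$, and let $P_k$ be the mirror image of $P_{k-1}$ in the side $e_k$ where the $k$-th collision occurs. The initial side is $e_0$. In this chain of polygons $q$ is a straight line, which we take as the horizontal axis, run from left to right. The isometry from $P_0$ to $P_N$ preserves orientation and moves the initial velocity vector forward by $L$ along this axis. So it is the horizontal translation by $L$, and $e_{k+N}=e_k+L$. Each reflection reverses orientation. Hence the angle from the normal of $e_k$ pointing into $P_k$ to the horizontal direction is
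$$
\alpha_k:=(-1)^k\theta_k .
$$
This sequence is $N$-periodic, and no $e_k$ is horizontal.

Let $I_\Cc$ be the largest open interval around $s_0$ on which the orbit of $(s,\theta_0)$ has the itinerary of $q$. These orbits unfold to horizontal lines, whose height $y$ is an affine function of $s$. So they are periodic, with the same angles and the same length $L$. They form the \textit{cylinder} $\Cc$ of $q$. Distinct cylinders are disjoint.

\subsection{Pinball billiard map and $\lambda$-stability}

For $\lambda>0$, the \textit{pinball billiard map} $\Phi_\lambda$ is $\Phi$ followed by $(s,\theta)\mapsto(s,\lambda\theta)$, wherever this is defined. Since $q$ avoids the vertices, an orbit of $\Phi_\lambda$ that starts near $(s_0,\theta_0)$, with $\lambda$ near $1$, hits the same sides as $q$ for $N$ steps. These collisions depend continuously on $\lambda$ and on the starting point.

\begin{defn}[\cite{GT}]
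The orbit $q$ is \emph{$\lambda^+$-stable} (\emph{$\lambda^-$-stable}) if it is a limit of periodic orbits of $\Phi_{\lambda_n}$ having its itinerary, for some sequence $\lambda_n$ strictly decreasing (increasing) to $1$. A cylinder has one of these properties if one of its orbits does. \emph{$\lambda$-stable} means both $\lambda^+$-stable and $\lambda^-$-stable.
\end{defn}

If all $\theta_k$ vanish, then $q$ is a \textit{ping-pong} orbit between two parallel sides. It is then an orbit of every $\Phi_\lambda$, and so it is $\lambda$-stable.

\section{Characterization of $\lambda$-stability}\label{sec:char}

\subsection{Necessary condition}

An orbit of $\Phi_\lambda$ with the itinerary of $q$ unfolds to a broken line in the same chain of polygons. Let $\phi_k$ be the angle from the horizontal to its link in $P_k$. The line reaches $e_k$ at angle $\alpha_k+\phi_{k-1}$ from the normal and leaves at angle $\alpha_k+\phi_k$. So the reflection law reads
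\begin{equation}\label{eq:law}
\alpha_k+\phi_k=\lambda(\alpha_k+\phi_{k-1}).
\end{equation}
One solution is the $N$-periodic sequence
\begin{equation}\label{eq:average}
\phi_k(\lambda):=-\frac{\alpha_k+\lambda\alpha_{k-1}+\dots+\lambda^{N-1}\alpha_{k-N+1}}{1+\lambda+\dots+\lambda^{N-1}},
\end{equation}
because in $\phi_k(\lambda)-\lambda\phi_{k-1}(\lambda)$ the numerators telescope to $(1-\lambda^N)\alpha_k$. Any other solution differs from it by $c\lambda^k$. Hence, for $\lambda\ne1$, every periodic orbit with this itinerary has the directions \eqref{eq:average}.

\begin{proposition}\label{prop:necessary}
If $q$ is $\lambda^+$-stable or $\lambda^-$-stable, then $\sum\alpha_k=0$.
\end{proposition}

\begin{proof}
The approximating orbits become horizontal in the limit, so $0=\phi_0(1)=-\frac1N\sum\alpha_k$.
\end{proof}

\subsection{Sufficient condition}

Suppose that $\sum\alpha_k=0$. For $(y,\lambda)$ near $(0,1)$, start an orbit of $\Phi_\lambda$ on $e_0$ at height $y$, in the direction $\phi_0(\lambda)$. Since $\phi_0(1)=0$, it crosses $e_1,\dots,e_N$. Its links have directions $\phi_k(\lambda)$ and lengths $t_k(y,\lambda)$, which are continuous. Between $e_0$ and $e_N$ it gains the height
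$$
h(y,\lambda):=\sum_{k=0}^{N-1}t_k(y,\lambda)\sin\phi_k(\lambda).
$$

\emph{This orbit is periodic with the itinerary of $q$ if and only if $h(y,\lambda)=0$.} Indeed, if $h=0$, it leaves $e_N=e_0+L$ at its initial height and in its initial direction. Conversely, two broken lines whose corresponding links are parallel keep their vertical order on all the $e_k$. Applied to the orbit and its translate by $-L$, this shows that its heights on $e_0,e_N,e_{2N},\dots$ form a monotone sequence. If this sequence is periodic, it is constant.

For the orbit of $\Cc$ at height $y$, define
$$
g(y):=\sum\alpha_k\Bigl(L_k(y)-\frac kN L\Bigr).
$$
Raising a horizontal line by $y$ moves its intersection with $e_k$ to the right by $y\tan\alpha_k$. This adds $y(\tan\alpha_k-\tan\alpha_0)$ to $L_k$. As $\sum\alpha_k=0$, we get
\begin{equation}\label{eq:affine}
g(y)=g(0)+y\sum\alpha_k\tan\alpha_k .
\end{equation}
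The slope is positive unless $q$ is a ping-pong orbit.

\begin{lemma}\label{lem:height}
The function $h(y,\lambda)/(\lambda-1)$ extends continuously to $\lambda=1$, with value $-g(y)$.
\end{lemma}

\begin{proof}
Put $\omega_k=\phi_k'(1)$. Since $\phi_k(1)=0$, the quotient extends continuously, with value $\sum\omega_kt_k(y,1)$. Differentiating \eqref{eq:law} at $\lambda=1$ gives $\omega_k-\omega_{k-1}=\alpha_k$. By \eqref{eq:average}, $\sum\phi_k(\lambda)=-\sum\alpha_k=0$ for every $\lambda$, so $\sum\omega_k=0$. The sequence $D_k=L_k(y)-kL/N$ is $N$-periodic, and $t_k(y,1)=D_{k+1}-D_k+L/N$. Therefore
\begin{align*}
\sum\omega_kt_k(y,1)&=\sum\omega_k(D_{k+1}-D_k)\\
&=\sum(\omega_{k-1}-\omega_k)D_k=-g(y).\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:criterion}
For any periodic orbit $q$ in any polygon, $\lambda^+$-stability, $\lambda^-$-stability and $\lambda$-stability are each equivalent to
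\begin{equation}\label{eq:criterion}
\sum_{k=1}^N(-1)^k\theta_k=0\quad\text{and}\quad
\sum_{k=1}^N(-1)^k\theta_k\Bigl(L_k-\frac kN L\Bigr)=0 .
\end{equation}
\end{theorem}

\begin{proof}
Let $q$ be $\lambda^+$-stable or $\lambda^-$-stable. The first equation is Proposition~\ref{prop:necessary}. The approximating orbits have the directions \eqref{eq:average}, so they give zeros $(y_n,\lambda_n)\to(0,1)$ of $h$ with $\lambda_n\neq1$. By Lemma~\ref{lem:height}, $g(0)=0$, which is the second equation.

Conversely, assume \eqref{eq:criterion}. We may suppose that $q$ is not a ping-pong orbit. Then $g(-\delta)<0<g(\delta)$ for each small $\delta>0$, by \eqref{eq:affine}. By Lemma~\ref{lem:height}, for all $\lambda\ne1$ close enough to $1$, the function $h(\cdot,\lambda)$ has opposite signs at $\pm\delta$, and so it vanishes in between. Such a zero is a periodic orbit of $\Phi_\lambda$ with the itinerary of $q$. As $\delta$ is arbitrary and $\phi_0(\lambda)\to0$, the orbit $q$ is a limit of such orbits from both sides of $\lambda=1$.
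\end{proof}

It remains to translate this into the notation of \cite{GT}, where $N=2n$, $\beta_{i_k,i_{k+1}}$ is the angle $\beta_k:=\theta_k+\theta_{k+1}$, and
$$
\Omega_0:=\frac1{2N}\sum_{k=0}^{N-1}(-1)^{k+1}k(N-k)\beta_k .
$$
We state the result in a form that does not depend on the orientation of $s$ or $\theta$.

\begin{corollary}[{\cite[Proposition 8 and Theorem 16]{GT}}]
If $\Cc$ is $\lambda^+$-stable or $\lambda^-$-stable, then
\begin{equation}\label{eq:departure}
\theta_0=\frac1N\sum_{k=0}^{N-1}(-1)^{k+1}k\beta_k .
\end{equation}
Suppose that \eqref{eq:departure} holds and that, for some $a<b$ in $I_\Cc$, the number $\Omega_0L$ lies strictly between the values of $\sum_{k=1}^N(-1)^k\theta_kL_k(s)$ at $s=a$ and at $s=b$. Then $\Cc$ contains exactly one $\lambda$-stable orbit, and its initial point lies in $(a,b)$.
\end{corollary}

\begin{proof}
We have $(-1)^{k+1}\beta_k=\alpha_{k+1}-\alpha_k$. Collecting the coefficient of each $\alpha_k$, the right side of \eqref{eq:departure} becomes $\theta_0-\frac1N\sum\alpha_k$, and
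$$
\Omega_0=\frac1{2N}\sum_{k=1}^N(2k-N-1)\alpha_k .
$$
So \eqref{eq:departure} says that $\sum\alpha_k=0$, and in that case $g=\sum_{k=1}^N\alpha_kL_k-\Omega_0L$. By hypothesis this affine function changes sign between $a$ and $b$. Now apply Theorem~\ref{thm:criterion}.
\end{proof}

\section{Applications}\label{sec:appl}

Two families of examples from \cite{GT} can be read off from \eqref{eq:criterion}.

\begin{corollary}
Orbits of odd period are $\lambda$-stable. So are the orbits of a regular polygon that join the midpoints of every $m$-th side.
\end{corollary}

\begin{proof}
For odd period $p$ take $N=2p$. In each sum of \eqref{eq:criterion} the terms $k$ and $k+p$ cancel. In the second case $\theta_k$ is constant and $L_k=kL/N$.
\end{proof}

Recall that $P$ is \textit{rational} when its angles lie in $\pi\Qq$. The next theorem, proved in Section~\ref{sec:proofs}, is \cite[Theorem 19]{GT} without the assumption that the vertices are algebraic.

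\begin{theorem}\label{thm:finite}
Every rational polygon has only finitely many $\lambda$-stable cylinders.
\end{theorem}

\begin{corollary}[{\cite[Corollary 22]{GT}}]
Every $d$-gon is a limit of $d$-gons with finitely many $\lambda$-stable cylinders.
\end{corollary}

\begin{proof}
Turn the line of each side slightly, so that its direction lies in $\pi\Qq$. Consecutive lines are transversal, so the vertices move only slightly. The new polygon is rational.
\end{proof}

\section{Proof of Theorem~\ref{thm:finite}}\label{sec:proofs}

Regard $P$ as a subset of $\mathbb C$, and let $K$ be the field generated over $\Qq$ by its vertices and their complex conjugates. Put
$$
A:=\{\theta\in(-\pi/2,\pi/2): e^{2i\theta}\text{ is a root of unity in }K\}.
$$

\smallskip
\emph{All angles of a $\lambda$-stable cylinder lie in $A$.} The difference $\alpha_{k+1}-\alpha_k$ is an angle between two sides of $P_k$, so it lies in $\pi\Qq$. By Proposition~\ref{prop:necessary}, $N\alpha_k=\sum_{j=1}^N(\alpha_k-\alpha_j)\in\pi\Qq$. Thus $e^{2i\alpha_k}$ is a root of unity.

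Now unfold $P$ from its given position. The reflection in the line through $a,b\in K$ is $z\mapsto a+(\bar z-\bar a)(b-a)/(\bar b-\bar a)$, and it preserves $K$. So the vertices of every $P_k$ lie in $K$. Hence so do the vector $v$ of the translation from $P_0$ to $P_N$ and the vector $u$ of the side $e_k$. The quotient $w=v/u$ has argument $\alpha_k\pm\pi/2$, so $e^{2i\alpha_k}=-w/\bar w\in K$. Thus $\theta_k=\pm\alpha_k\in A$.

\smallskip
\emph{The set $A$ is finite.} Being finitely generated, $K$ has finite degree $D$ over a purely transcendental extension $F$ of $\Qq$. (If the vertices are algebraic, $F=\Qq$.) The minimal polynomial over $F$ of a root of unity in $K$ has degree at most $D$, and all its zeros are roots of unity. So its coefficients have modulus at most $2^D$. They are algebraic integers in $F$, hence ordinary integers. There are finitely many such polynomials.

\smallskip
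\emph{Finitely many cylinders have all their angles in $A$.} Consider the segments $\sigma\times\{\theta\}$ in phase space, where $\sigma$ is a closed side of $P$ and $\theta\in A$. Let $Z$ be the set of their points whose line of motion contains a vertex of $P$. Each segment has at most $d$ such points, so $Z$ is finite.

A cylinder $\Cc$ with angles in $A$ is the union of the open intervals $\Phi^k(I_\Cc\times\{\theta_0\})$, $0\le k<N$, which lie in these segments. As $s$ tends to an end of $I_\Cc$, the point $\Phi^k(s,\theta_0)$ tends to an end of the $k$-th interval. If none of these $N$ limits were in $Z$, then by continuity they would form a periodic orbit that avoids the vertices and has the itinerary of $\Cc$. We could then enlarge $I_\Cc$, which is impossible. So some interval of $\Cc$ ends at a point of $Z$. Distinct cylinders are disjoint, so each point of $Z$ serves at most two of them. Hence there are at most $2|Z|$ such cylinders.\hfill$\Box$

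\begin{thebibliography}{9}

\bibitem{DDDGP}
G.~Del Magno, J.~Lopes Dias, P.~Duarte, J.~P. Gaiv\~ao and D.~Pinheiro, \emph{SRB measures for polygonal billiards with contracting reflection laws}, Comm. Math. Phys. \textbf{329} (2014), 687--723.

\bibitem{GT}
J.~P. Gaiv\~ao and S.~Troubetzkoy, \emph{$\lambda$-stability of periodic billiard orbits}, arXiv:1611.07241 (2016).

\bibitem{GSV}
G.~A. Galperin, A.~M. Stepin and Ya.~B. Vorobets, \emph{Periodic billiard trajectories in polygons: generating mechanisms}, Russian Math. Surveys \textbf{47} (1992), no.~3, 5--80.

\bibitem{Jeong}
I.-J. Jeong, \emph{Outer billiards with contraction: regular polygons}, arXiv:1502.02359 (2015).

\bibitem{Kronecker}
L.~Kronecker, \emph{Zwei S\"atze \"uber Gleichungen mit ganzzahligen Coefficienten}, J. Reine Angew. Math. \textbf{53} (1857), 173--175.

\bibitem{MPS}
R.~Markarian, E.~Pujals and M.~Sambarino, \emph{Pinball billiards with dominated splitting}, Ergodic Theory Dynam. Systems \textbf{30} (2010), 1757--1786.

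\bibitem{Niven}
I.~Niven, \emph{Irrational numbers}, Carus Mathematical Monographs 11, Mathematical Association of America, 1956.

\bibitem{ZK}
A.~N. Zemlyakov and A.~B. Katok, \emph{Topological transitivity of billiards in polygons}, Mat. Zametki \textbf{18} (1975), 291--300.

\end{thebibliography}

\end{document}
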